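\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\G{{\bf G}}
\def\HH{{\bf H}}
\def\LL{{\mathcal L}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\p{\partial}
\def\Exp{\operatorname{Exp}}

\begin{document}

\title[Semilinear wave equations on Carnot groups]
{Blow-up of solutions to semilinear wave equations on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a blow-up theorem of Strauss type for $u_{tt}-\LL u=|u|^p$, where $\LL$ is a sub-Laplacian on a Carnot group of dimension $N$ and homogeneous dimension $Q$. Solutions with nonnegative, compactly supported data blow up if $1<p\le p_0(2Q-N)$, where $p_0$ is the Strauss exponent. Lifespan bounds are given in the subcritical and critical cases. The range previously known on the Heisenberg group was Kato's, $p\le (Q+1)/(Q-1)$. We also determine the critical exponent of the inequality $u_{tt}-\LL u\ge|u|^p$, with no condition on supports, on every non-abelian Carnot group with $N\geq5$: it equals $Q/(Q-2)$. The proofs adapt the exponential test functions of Wakasa and Yordanov to sub-Riemannian geometry, by means of a complete integral of the eikonal equation.
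\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the nonexistence of global solutions to semilinear wave equations for the sub-Laplacian
\[
\LL=X_1^2+\dots+X_{n_1}^2
\]
of a Carnot group $\G$. Here $X_1,\dots,X_{n_1}$ is a basis of the first layer of a stratified Lie algebra whose $j$-th layer has dimension $n_j$. Three dimensions will play a role:
\[
N=\sum_j n_j,\qquad Q=\sum_j jn_j,\qquad D=\sum_j(2j-1)n_j=2Q-N.
\]
We always assume $N\ge2$. The main example is the Heisenberg group $\HH^n$, for which $N=2n+1$, $Q=2n+2$ and $D=2n+3$. The question is for which $p>1$ the solutions of
\begin{equation}\label{ivp}
\left\{\begin{array}{ll}
u_{tt}-\LL u=|u|^p, & x\in\G,\quad t>0,\\
(u,u_t)|_{t=0}=(\e u_0,\e u_1), & x\in\G,
\end{array}\right.
\end{equation}
must blow up, however small $\e>0$ is. We also consider the inequality
\begin{equation}\label{ineq}
u_{tt}-\LL u\ge|u|^p
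\end{equation}
with the same initial conditions.

In the abelian case $\G=\R^N$, Kato \cite{Ka} proved blow-up for $p\le(N+1)/(N-1)$. The true threshold is larger. As conjectured by Strauss \cite{St}, it is the positive root $p_0(N)$ of $\gamma(p,N)=0$, where
\[
\gamma(p,N)=2+(N+1)p-(N-1)p^2.
\]
Blow-up below $p_0(N)$ is due to John \cite{Jo}, Glassey \cite{Gl} and Sideris \cite{Si}. Blow-up at $p_0(N)$ is due to Schaeffer \cite{Sc}, Yordanov \& Zhang \cite{YZ} and Zhou \cite{Zh}. Georgiev, Lindblad \& Sogge \cite{GLS} established global existence for $p_0(N)<p\le(N+3)/(N-1)$. For the critical lifespan see Takamura \& Wakasa \cite{TW} and Zhou \& Han \cite{ZH}.

The blow-up theory has since been carried to asymptotically flat backgrounds. Wakasa \& Yordanov \cite{WY} treated the critical case for exponentially decaying perturbations of the Laplacian, and Liu \& Wang \cite{LW1} added radial long range perturbations. Black hole spacetimes were studied by Lai \& Zhou \cite{LZ} and Liu \& Wang \cite{LW2}. In all these results the exponent is the Euclidean one.

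Much less is known on non-abelian groups. Waves on $\HH^n$ have a complicated singular support, see Nachman \cite{Na}, and the optimal dispersive rate is only $t^{-1/2}$, see Bahouri, G\'erard \& Xu \cite{BGX}. With a damping term the equation is well understood \cite{RT,GP}. Without damping, Pohozaev \& V\'eron \cite{PV} proved that (\ref{ineq}) has no nontrivial global solution on $\HH^n$ if $\int u_1\,dx\ge0$ and
\begin{equation}\label{kato}
1<p\le\frac{Q+1}{Q-1};
\end{equation}
see \cite{DA,KTT} for extensions. This is the analog of Kato's range. To our knowledge, nonexistence for small, compactly supported data was not known for any larger $p$ on any non-abelian Carnot group. Nor was it known whether (\ref{kato}) is optimal for the inequality.

This paper shows that (\ref{kato}) is never optimal. It provides a Strauss type range for the equation and finds the critical exponent of the inequality when $N\ge5$.

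Write $\Box=\p_t^2-\LL$ and $p'=p/(p-1)$. Let $d(x)$ be the Carnot--Carath\'eodory distance from $x$ to the identity, and put $B_r=\{d\le r\}$. For $u_0,u_1\in L^1_{\rm loc}$, a \emph{weak solution} of (\ref{ineq}) on $[0,T)$ is a real function $u\in L^p_{\rm loc}([0,T)\times\G)$ such that
\begin{equation}\label{weak}
\iint|u|^p\psi\,dxdt+\e\int\bigl(u_1\psi-u_0\psi_t\bigr)(0,x)\,dx\le\iint u\,\Box\psi\,dxdt
\end{equation}
for all nonnegative $\psi\in C_0^\infty([0,T)\times\G)$. Every solution of (\ref{ivp}) is a weak solution of (\ref{ineq}).

\begin{thm}\label{thm1}
Let $1<p\le p_0(D)$, where $D=2Q-N$. Assume that $u_0,u_1\in L^1(\G)$ are nonnegative, not both zero, and supported in $B_R$. Let $u\in C([0,T_\e),L^1(\G))$ be a weak solution of (\ref{ineq}), for example a solution of (\ref{ivp}), with
\begin{equation}\label{supp}
\operatorname{supp}u\subset\{(t,x):\ d(x)\le t+R\}.
\end{equation}
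Then $T_\e<\infty$. Moreover, for $0<\e\le1$,
\begin{equation}\label{life}
T_\e\le\left\{\begin{array}{ll}
K\e^{-2p(p-1)/\gamma(p,D)}, & 1<p<p_0(D),\\[2pt]
\exp\bigl(K\e^{-p(p-1)}\bigr), & p=p_0(D),
\end{array}\right.
\end{equation}
where $K$ depends only on $\LL$, $p$, $R$, $u_0$ and $u_1$.
\end{thm}

On $\HH^n$ the exponent is
\[
p_0(2n+3)=\frac{n+2+\sqrt{n^2+8n+8}}{2(n+1)}.
\]
It behaves like $1+4/Q$ for large $n$, while the endpoint of (\ref{kato}) behaves like $1+2/Q$. The number $2n+3$ also appears as the optimal measure contraction exponent of $\HH^n$, see Juillet \cite{Ju}.

The second theorem has no assumption on supports or on $u_0$.

\begin{thm}\label{thm2}
Let $\G$ be non-abelian and $\e=1$.

(i) Suppose that $1<p<\min\{Q/(Q-2),\,p_0(D)\}$, $u_1\in L^1(\G)$ and $\int u_1\,dx\ge0$. Then every weak solution of (\ref{ineq}) on $[0,\infty)$ vanishes identically.

(ii) If $p>Q/(Q-2)$, then (\ref{ineq}) has a smooth positive global solution with $0\le u_1\in C_0^\infty(\G)$ and $\int u_1\,dx>0$.

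If $N\ge5$, the minimum in (i) equals $Q/(Q-2)$, which is therefore the critical exponent of (\ref{ineq}). In particular, the critical exponent on $\HH^n$ is $1+1/n$ for all $n\ge2$.
\end{thm}

\begin{rem}
Condition (\ref{supp}) expresses the finite propagation speed of $\Box$, see Melrose \cite{Me}. For $Q>2$, $p<(Q+2)/(Q-2)$ and small data in $C_0^\infty$, local solutions of (\ref{ivp}) in the class of Theorem~\ref{thm1} are given by the usual compactness method: replace $|u|^p$ by $\min\{|u|^p,j|u|\}$, use the energy identity and the Sobolev inequality of \cite{Fo}, and let $j\to\infty$. This range contains $(1,p_0(D)]$. The proofs below do not use this remark.
\end{rem}

\begin{rem}
By \cite{GLS}, no larger function of $D$ can replace $p_0(D)$ in Theorem~\ref{thm1}. However, we prove no global existence result for (\ref{ivp}), and we do not claim that $p_0(D)$ is its critical exponent on any non-abelian group. Theorem~\ref{thm2} leaves open the endpoint $p=Q/(Q-2)$. It also leaves a gap on the three non-abelian groups with $N\le4$, namely $\HH^1$, $\HH^1\times\R$ and the Engel group.
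\end{rem}

Our starting point is the idea of Wakasa \& Yordanov \cite{WY}, which builds on \cite{YZ,Zh,ZH}. They construct positive solutions of $\LL\vp=\lambda^2\vp$ for an operator with variable coefficients, test the equation with $\vp(x)\sinh\lambda(t-s)$, and integrate over small $\lambda$. No fundamental solution is needed, which suits our setting. Their eigenfunctions, however, are perturbations of Euclidean ones, and here there is nothing to perturb. The obvious substitutes are exponentials of the first layer coordinates. These are large only on a thin part of the wave front.

We use instead eigenfunctions which exist only on a ball, whose radius is adapted to the time of observation. They are comparable to
\[
\int e^{\lambda S(x,\theta)}\,d\theta,
\]
where $S(\cdot,\theta)$ is an $(N-1)$-parameter family of solutions to the eikonal equation. Integration in $\theta$ gains the factor $t^{-(N-1)/2}$, while a unit shell around the front has volume $t^{Q-1}$. Thus $u$ has size at least $\e t^{(N-1)/2-(Q-1)}=\e t^{-(D-1)/2}$ on average over this shell, which explains the dimension $D$. The critical case is concluded by comparison with an a priori bound, in the spirit of Mitidieri \& Pohozaev \cite{MP} and Ikeda, Sobajima \& Wakasa \cite{ISW}. For Theorem~\ref{thm2} we superpose the same exponentials over imaginary $\lambda$.

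Section~2 contains the construction of $S$ and of the eigenfunctions. The test functions for the two theorems are given in Section~3. Section~4 turns the first family into a nonlinear integral inequality, which is iterated in Section~5 to prove Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~6.

\section{Elliptic equation with large parameter}

We identify $\G$ with $\R^N$ by exponential coordinates, so that the identity is $0$ and $dx$ is Lebesgue measure. The following facts are standard, see \cite{BLU}. The fields $X_j$ have polynomial coefficients and zero divergence, and $X_j=\p_{x_j}$ at $0$. The dilations $\delta_r$ satisfy $X_j(f\circ\delta_r)=r(X_jf)\circ\delta_r$ and $d(\delta_rx)=rd(x)$. The function $d$ is continuous, the balls $B_r$ are compact, and $|B_r|=r^Q|B_1|$. We write
\[
Xf=(X_1f,\dots,X_{n_1}f),\qquad m=\frac{N-1}{2}.
\]
Positive constants $c$ and $C$ may change from line to line.

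Let $H(x,\xi)=\frac12\sum_j(X_j(x)\cdot\xi)^2$. Denote by $\Exp(\xi)$ the position at time $1$ of the Hamiltonian trajectory starting at $(0,\xi)$. The position at time $s\in\R$ is then $\Exp(s\xi)$. The flow is complete and $H$ is a polynomial, so $\Exp:\R^N\to\R^N$ is real analytic. We need one result from sub-Riemannian geometry.

\begin{lem}\label{agr}
The function $J(\xi)=\det D\Exp(\xi)$ does not vanish identically.
\end{lem}

This is contained in a theorem of Agrachev \cite{Ag}, see also \cite[Chapter 11]{ABB}: on a complete sub-Riemannian manifold, the points joined to a given point by a unique minimizer, which is neither abnormal nor conjugate, form an open dense set. Each such point is $\Exp(\xi)$ for some $\xi$ with $J(\xi)\neq0$.

\begin{lem}\label{phase}
There are an open set $\mathcal U\supset B_3$, an open ball $\Theta_0\subset\R^{N-1}$, a point $\theta_*\in\Theta_0$, smooth real functions $S$ and $a>0$ on $\mathcal U\times\Theta_0$, and a smooth curve $y:[-3,3]\to B_3$ with $d(y(s))=|s|$, such that:

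(i) $|XS|=1$, $|S(x,\theta)|\le d(x)$, $2XS\cdot Xa+a\LL S=0$ and $a(0,\theta)=1$;

(ii) if $x\in B_3$ and $\p_\theta S(x,\theta_*)=0$, then $x=y(s)$ with $s=S(x,\theta_*)$;

(iii) $\p_\theta^2S(x,\theta_*)$ is negative definite at $x=y(1)$ and invertible at $x=y(-1)$.
\end{lem}

\begin{proof}
Write $x=(x_1,x')$ and $\theta=(\theta_2,\dots,\theta_N)$. The Cauchy problem
\[
|XS|^2=2H(x,\nabla S)=1,\qquad S|_{x_1=0}=\theta\cdot x',\qquad \p_{x_1}S>0,
\]
is noncharacteristic at $(x,\theta)=(0,0)$. The method of characteristics gives a solution which is smooth in $(x,\theta)$ near this point. Solving the transport equation in (i) with $a|_{x_1=0}=1$ gives $a>0$.

At $(0,0)$ we have $\nabla S=(1,0,\dots,0)$ and $\p_{x'}\p_\theta S=I$. Hence the map
\[
\Xi_\theta(x)=\bigl(S(x,\theta),\p_\theta S(x,\theta)\bigr)
\]
has an invertible differential there. Choose $r_0>0$ and a ball $\Theta_0$ centered at $0$ such that, for all $\theta\in\Theta_0$, the functions $S$ and $a$ are defined on $\{d<r_0\}$ and $\Xi_\theta$ is a diffeomorphism of this set onto its image. Since $S(0,\theta)=0$ and $|XS|=1$, integration along horizontal curves yields $|S|\le d$.

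Let $y_\theta(s)$ be the integral curve of $V_\theta=\sum_j(X_jS)X_j$ with $y_\theta(0)=0$. It is horizontal with unit speed, so it is defined for $|s|<r_0$ and $d(y_\theta(s))\le|s|$. We have $V_\theta S=1$ and $V_\theta\p_\theta S=\frac12\p_\theta|XS|^2=0$. Therefore
\begin{equation}\label{Xi}
\Xi_\theta(y_\theta(s))=(s,0).
\end{equation}
It follows that $d(y_\theta(s))=|s|$. By injectivity, $\p_\theta S(x,\theta)=0$ implies $x=y_\theta(S(x,\theta))$.

The curve $y_\theta$ is a characteristic of the eikonal equation, so $y_\theta(s)=\Exp(s\xi(\theta))$, where
\[
\xi(\theta)=\nabla S(0,\theta)=\bigl((1-\theta_2^2-\dots-\theta_{n_1}^2)^{1/2},\,\theta\bigr).
\]
The map $(s,\theta)\mapsto s\xi(\theta)$ is a local diffeomorphism for $s\ne0$. By Lemma~\ref{agr} and analyticity, $J(\xi)J(-\xi)\neq0$ on a dense set. Thus we can pick $r_*\in(0,r_0/3)$ and $\theta_*\in\Theta_0$ such that $D_{(s,\theta)}y_\theta(s)$ is invertible at both points $(\pm r_*,\theta_*)$. Differentiation of (\ref{Xi}) gives
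\[
D_x\Xi_\theta\cdot D_{(s,\theta)}y_\theta(s)=\begin{pmatrix}1&0\\0&-\p_\theta^2S\end{pmatrix}.
\]
So $\p_\theta^2S(x,\theta_*)$ is invertible at $x=y_{\theta_*}(\pm r_*)$. At $x=y_{\theta_*}(r_*)$ we have $S(x,\theta)\le r_*=S(x,\theta_*)$ for all $\theta$, and hence the Hessian there is negative definite.

Finally, replace $S$ and $a$ by $r_*^{-1}S(\delta_{r_*}x,\theta)$ and $a(\delta_{r_*}x,\theta)$, and set $y(s)=\delta_{1/r_*}y_{\theta_*}(r_*s)$.
\end{proof}

\begin{lem}\label{eigen}
There is $k_0>0$ such that, for each $k\ge k_0$, the equation $\LL\vp_k=k^2\vp_k$ has a smooth positive solution in $\Omega=\{d<2\}$ with
\begin{equation}\label{2sided}
c\,e^{-kd(x)}\le\vp_k(x)\le Ck^{-m}e^{k(1+d(x))/2},\qquad x\in B_1.
\end{equation}
The constants $c$ and $C$ are independent of $k$.
\end{lem}

\begin{proof}
Let $\Theta\subset\Theta_0$ be a small closed ball centered at $\theta_*$, and set
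\[
\Phi_k(x)=\int_\Theta e^{kS(x,\theta)}\,d\theta.
\]
We first verify (\ref{2sided}) for $\Phi_k$. The lower bound follows from $S\ge-d$.

By Lemma~\ref{phase} (iii), there is an open neighborhood $\mathcal N$ of $y(1)$ such that $\p_\theta^2S\le-2c_1I$ on $\mathcal N\times\Theta$, with $c_1>0$, if $\Theta$ is small. For $x\in\mathcal N\cap B_1$, let $\theta_x$ maximize $S(x,\cdot)$ over the convex set $\Theta$. Then
\[
S(x,\theta)\le d(x)-c_1|\theta-\theta_x|^2.
\]
This gives $\Phi_k(x)\le Ck^{-m}e^{kd(x)}$, and $d(x)\le(1+d(x))/2$.

Next, consider the continuous function $(1+d)/2-S(\cdot,\theta_*)$, which is nonnegative on $B_1$. If it vanishes at $x$, then $S(x,\theta_*)=d(x)=1$. In that case $\theta_*$ maximizes $S(x,\cdot)$ over $\Theta_0$, and $x=y(1)$ by Lemma~\ref{phase} (ii). So this function has a positive minimum on $B_1\setminus\mathcal N$. After shrinking $\Theta$, we have $S\le(1+d)/2-c_2$ on $(B_1\setminus\mathcal N)\times\Theta$ with $c_2>0$. The upper bound for $\Phi_k$ follows.

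It remains to find an exact solution comparable to $\Phi_k$. Let $A$ be the maximum of $|\LL S|$ on $B_2\times\Theta$ and take $k\ge k_0=A+1$. Since $\LL e^{\kappa S}=\kappa(\kappa+\LL S)e^{\kappa S}$, the functions
\[
\Phi^-=e^{-2A}\Phi_{k+A},\qquad \Phi^+=e^{2A}\Phi_{k-A}
\]
satisfy, in $\Omega$,
\begin{gather*}
(k^2-\LL)\Phi^-\le0\le(k^2-\LL)\Phi^+,\\
e^{-4A}\Phi_k\le\Phi^-\le\Phi_k\le\Phi^+\le e^{4A}\Phi_k.
\end{gather*}
Let $W$ be the closure of $C_0^\infty(\Omega)$ in the norm $\|v\|_{L^2}+\|Xv\|_{L^2}$. The Lax--Milgram theorem provides $\vp_k\in\Phi_k+W$ with $\LL\vp_k=k^2\vp_k$. It is smooth by H\"ormander's hypoellipticity theorem \cite{Ho1}.

If $v\in W$ and $g\geq0$ on $\Omega$ is smooth near $\overline\Omega$, then $(v-g)_+\in W$. In particular $w=(\vp_k-\Phi^+)_+\in W$. Testing $(k^2-\LL)(\vp_k-\Phi^+)\le0$ with $w$ gives $\|Xw\|_{L^2}^2+k^2\|w\|_{L^2}^2\le0$, so $\vp_k\le\Phi^+$. In the same way, $\vp_k\ge\Phi^-$.
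\end{proof}

\section{Test functions}

The first family of test functions comes from Lemma~\ref{eigen} by dilation. For $\rho>0$ and $\lambda\ge k_0/\rho$, put
\[
\vp_{\lambda,\rho}(x)=\vp_{\lambda\rho}(\delta_{1/\rho}x).
\]
Then $\vp_{\lambda,\rho}>0$ and $\LL\vp_{\lambda,\rho}=\lambda^2\vp_{\lambda,\rho}$ in $\{d<2\rho\}$. Moreover,
\begin{equation}\label{phi}
c\,e^{-\lambda d(x)}\le\vp_{\lambda,\rho}(x)\le C(\lambda\rho)^{-m}e^{\lambda\rho}\,e^{-\lambda(\rho-d(x))/2},\qquad x\in B_\rho.
\end{equation}

These functions are exponentially large ahead of the light cone, so they are useful only under condition (\ref{supp}). For Theorem~\ref{thm2} we need a second family, with compact support.

\begin{lem}\label{compact}
Let $1<p\le2$ and $0<\vartheta<\min\{1,m-1/p\}$. For all large $k$ there is a function $\psi_k\in C_0^\infty((-2,2)\times\{d<3\})$, even in $t$, with the following properties:

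(i) $0\le\psi_k\le C$, and $\psi_k(t,x)\to2$ if $k\to\infty$ and $k(|t|+d(x))\to0$;

(ii) $|\Box\psi_k|\le\psi_k^{1/p}E_k+I_k$, where $E_k,I_k\geq0$ vanish outside $[-2,2]\times B_3$ and
\[
\|E_k\|_{L^{p'}}^{p'}\le Ck^{-1},\qquad \|I_k\|_{L^{p'}}\le Ck^{-\vartheta}.
\]
\end{lem}

\begin{proof}
Fix $\kappa\in(0,1/3)$ so small that $\p_\theta^2S(y(s),\theta_*)$ is invertible for $\bigl||s|-1\bigr|\le3\kappa$. Let $\mathcal K$ be the compact set of all $x\in B_3$ such that
\[
\bigl||S(x,\theta_*)|-1\bigr|\le3\kappa,\qquad\hbox{or}\qquad d(x)\ge2\ \hbox{ and }\ |S(x,\theta_*)|\le1+3\kappa.
\]
If $x\in\mathcal K$ and $\p_\theta S(x,\theta_*)=0$, then $x=y(s)$ with $s=S(x,\theta_*)$ and $d(x)=|s|$. This excludes the second alternative, so the Hessian at $x$ is invertible. By compactness, there is a closed ball $\Theta\subset\Theta_0$ centered at $\theta_*$ such that
\begin{gather*}
|\p_\theta S|+|\det\p_\theta^2S|>0\quad\hbox{on }\mathcal K\times\Theta,\\
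|S(x,\theta)-S(x,\theta_*)|\le\kappa\quad\hbox{on }B_3\times\Theta.
\end{gather*}
Let $A(x,\theta)$ be smooth, with $\theta$-support in the interior of $\Theta$. A partition of unity and the method of stationary phase \cite[Theorems 7.7.1 and 7.7.6]{Ho2} give
\begin{equation}\label{stat}
\Bigl|\int e^{i\omega S(x,\theta)}A(x,\theta)\,d\theta\Bigr|\le C(1+|\omega|)^{-m},\qquad x\in\mathcal K,\quad\omega\in\R.
\end{equation}

Choose $h\in C_0^\infty(-1,1)$ with $0\le h\le1$ and $h=1$ near $0$. Choose a smooth $w\ge0$, supported in the interior of $\Theta$, with $\int w\,d\theta=1$. For $k\ge1/\kappa$, define
\[
\Psi(t,x)=\int h\bigl(k(S(x,\theta)-t)\bigr)\,a(x,\theta)\,w(\theta)\,d\theta,\qquad(t,x)\in\R\times B_3.
\]
The eikonal and transport equations cancel all terms of $\Box\Psi$ which contain $h'$ or $h''$. Hence
\begin{equation}\label{Psi}
|\Box\Psi|=\Bigl|\int h\bigl(k(S-t)\bigr)(\LL a)\,w\,d\theta\Bigr|\le C\Psi,\qquad\int_\R\int_{B_3}\Psi\,dxdt\le Ck^{-1}.
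\end{equation}

Take smooth cutoff functions $\zeta(t)$ and $\eta(x)$ with values in $[0,1]$. We require that $\zeta$ is even, $\zeta=1$ for $|t|\le1-\kappa$ and $\zeta=0$ for $|t|\ge1+\kappa$. We also require that $\eta=1$ on $B_2$ and $\operatorname{supp}\eta\subset\{d<3\}$. With an integer $\ell\ge2p'$, set $\chi=(\zeta\eta)^\ell$ and
\[
\psi_k(t,x)=(\chi\Psi)(t,x)+(\chi\Psi)(-t,x).
\]
Claim (i) follows from $|S|\le d$ and $a(0,\theta)=1$.

It suffices to prove (ii) for $\chi\Psi$, since the second term is its reflection. Note that the first and second derivatives of $\chi$ are bounded by $C\chi^{1/p}$. By the Leibniz rule and (\ref{Psi}),
\[
|\Box(\chi\Psi)|\le C\chi^{1/p}\Psi+2|I|,
\]
where
\[
I(t,x)=\int kh'\bigl(k(S-t)\bigr)\,(\chi_t+X\chi\cdot XS)\,a\,w\,d\theta.
\]
The first term equals $C(\chi\Psi)^{1/p}\Psi^{1/p'}$, so (\ref{Psi}) gives the bound for $E_k$.

Where the integrand of $I$ is nonzero, we have $|S(x,\theta_*)-t|\le2\kappa$. In addition, either $\bigl||t|-1\bigr|\le\kappa$, or $d(x)\ge2$ and $|t|\le1+\kappa$. Thus $I(t,x)=0$ unless $x\in\mathcal K$. As $\chi$ is a product, $I$ is a sum of two terms, each a bounded function of $t$ times an integral of the form
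\begin{multline*}
\int kh'\bigl(k(S-t)\bigr)A(x,\theta)\,d\theta\\
=\frac1{2\pi}\int_\R e^{-i\omega t}\,\frac{i\omega}{k}\,\hat h\Bigl(\frac\omega k\Bigr)\Bigl(\int e^{i\omega S}A\,d\theta\Bigr)d\omega.
\end{multline*}
We have $|\hat h(\omega/k)|\le Ck^{1-\vartheta}(1+|\omega|)^{\vartheta-1}$. The Hausdorff--Young inequality in $t$ and (\ref{stat}) now yield, for $x\in\mathcal K$,
\[
\|I(\cdot,x)\|_{L^{p'}(\R)}\le Ck^{-\vartheta}\bigl\|(1+|\omega|)^{\vartheta-m}\bigr\|_{L^p(\R)}.
\]
The last norm is finite because $\vartheta<m-1/p$. Integration over $\mathcal K$ completes the proof.
\end{proof}

\section{Nonlinear integral inequality}

Define
\[
\beta=Q+1-2p',\qquad b=Q-\frac{D-1}{2}\,p=1+mp-(Q-1)(p-1).
\]
Direct computation gives three identities:
\begin{equation}\label{alg}
\begin{gathered}
1-mp+bp=\frac{\gamma(p,D)}2,\qquad b-\beta=\frac{\gamma(p,D)}{2(p-1)},\\
m-\frac1p-\beta=\frac{\gamma(p,D)}{2p(p-1)}.
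\end{gathered}
\end{equation}
We begin with the standard upper bound, which is the basis of the results in the range (\ref{kato}).

\begin{lem}\label{upper}
Let $u$ be a weak solution of (\ref{ineq}) on $[0,2T)$, and let $A\ge1$. Then
\[
\int_0^T\int_{B_{AT}}|u|^p\,dxdt\le CT^\beta+2\e\int\max\{-u_1,0\}\,dx,
\]
where $C$ depends only on $\LL$, $p$ and $A$.
\end{lem}

\begin{proof}
Take $\chi_0\in C_0^\infty([0,2)\times\G)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[0,1]\times B_A$. Let $\psi=\chi_0(t/T,\delta_{1/T}x)^\ell$ with an integer $\ell\ge2p'$. Then $\psi_t(0,\cdot)=0$ and $|\Box\psi|\le CT^{-2}\psi^{1/p}$, and the support of $\psi$ has measure $CT^{Q+1}$. By Young's inequality, the right side of (\ref{weak}) is at most $\frac12\iint|u|^p\psi+CT^\beta$.
\end{proof}

In the rest of this section and in Section~5, the hypotheses of Theorem~\ref{thm1} are in force. Constants may depend on $\LL$, $p$, $R$, $u_0$ and $u_1$, but not on $\e$. Put $L=\max\{k_0,2\}$ and
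\[
M(T)=\int_0^T\int|u|^p\,dxdt,\qquad F(T)=T^{-b}M(T).
\]
The next result says that the source accumulated up to time $\sigma$ is felt at all later times, in a shell of width $\sigma$ behind the front.

\begin{prop}\label{shell}
Let $L\le t<T_\e$ and $1\le\sigma\le t/L$. With $z=t+R-d(x)$,
\begin{equation}\label{shell1}
\int|u(t,x)|\,e^{-z/(2\sigma)}\,dx\ge c\,(t/\sigma)^m\bigl(\e+\sigma M(\sigma)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda=1/\sigma$, $\rho=t+R$ and $\vp=\vp_{\lambda,\rho}$. This is allowed, since $\lambda\rho\ge L\geq k_0$. For a nonnegative $g\in C_0^\infty(0,t)$, set
\[
\zeta(s)=\int_s^t\frac{\sinh\lambda(\tau-s)}{\lambda}\,g(\tau)\,d\tau.
\]
Then $\zeta\ge0$, $\zeta$ vanishes near $s=t$, and $\zeta''-\lambda^2\zeta=g$. By (\ref{supp}), we may use $\psi=\zeta(s)\vp(x)$ in (\ref{weak}), after cutting $\vp$ off outside a neighborhood of $B_\rho$. Let $g$ tend to the Dirac mass at $t$. Since $u$ is continuous with values in $L^1$, we obtain
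\begin{align*}
\int u(t,x)\vp\,dx\ge{}&\e\cosh\lambda t\int u_0\vp\,dx+\e\,\frac{\sinh\lambda t}{\lambda}\int u_1\vp\,dx\\
&+\int_0^t\frac{\sinh\lambda(t-s)}{\lambda}\int|u(s,x)|^p\vp\,dxds.
\end{align*}
In the last term we keep only $0\le s\le\sigma$. For such $s$ we have $\lambda(t-s)\ge1$, so $\sinh\lambda(t-s)\ge ce^{\lambda t}$. By (\ref{phi}), $\vp\ge ce^{-1-R}$ on $B_{\sigma+R}$. Hence
\[
\int u(t,x)\vp\,dx\ge ce^{\lambda t}\bigl(\e+\sigma M(\sigma)\bigr).
\]
On the support of $u(t,\cdot)$, (\ref{phi}) also gives $\vp\le C(t/\sigma)^{-m}e^{\lambda t}e^{-z/(2\sigma)}$. This proves (\ref{shell1}).
\end{proof}

Shells of very different widths are essentially disjoint, so their contributions can be added. This step corresponds to the integration over $\lambda$ in \cite{WY}.

\begin{prop}\label{frame}
There is $c_0>0$ such that, for $2L\le T<T_\e$,
\begin{equation}\label{frame1}
F(T)\ge c_0\Bigl(\e^p+\int_1^{T/(2L)}\sigma^{\gamma(p,D)/2}F(\sigma)^p\,\frac{d\sigma}{\sigma}\Bigr).
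\end{equation}
\end{prop}

\begin{proof}
With $t$, $\sigma$ and $z$ as in Proposition~\ref{shell}, let
\[
W_\sigma(x)=(z/\sigma)^{(p-1)/2}e^{-z/(2\sigma)},\qquad x\in B_{t+R}.
\]
Since $|B_r|=r^Q|B_1|$, we have
\[
\int_{B_{t+R}}(z/\sigma)^{-1/2}e^{-z/(2\sigma)}\,dx\le Ct^{Q-1}\int_0^\infty(z/\sigma)^{-1/2}e^{-z/(2\sigma)}\,dz=Ct^{Q-1}\sigma.
\]
H\"older's inequality and (\ref{shell1}) therefore imply
\begin{equation}\label{hol}
\int|u(t,x)|^pW_\sigma\,dx\ge c\,t^{b-1}\sigma^{1-p-mp}\bigl(\e+\sigma M(\sigma)\bigr)^p.
\end{equation}
Both $W_1$ and $\int_0^\infty W_\sigma\,d\sigma/\sigma$ are bounded by a constant depending only on $p$. We use (\ref{hol}) once with $\sigma=1$, and once integrated against $d\sigma/\sigma$ over $[1,t/L]$. The result is
\[
\int|u(t,x)|^p\,dx\ge c\,t^{b-1}\Bigl(\e^p+\int_1^{t/L}\sigma^{1-mp}M(\sigma)^p\,\frac{d\sigma}{\sigma}\Bigr).
\]
Integrate over $T/2\le t\le T$, substitute $M(\sigma)=\sigma^bF(\sigma)$, and apply the first identity in (\ref{alg}).
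\end{proof}

\section{Iteration argument}

Lemma~\ref{upper} with $A=1+R$ and the second identity in (\ref{alg}) give
\begin{equation}\label{Fupper}
F(T)\le C_1T^{-\gamma(p,D)/(2(p-1))},\qquad1\le T<T_\e/2.
\end{equation}
We shall see that (\ref{frame1}) is incompatible with this bound on long time intervals. In the critical case we use the following doubling lemma.

\begin{lem}\label{iter}
Let $p=p_0(D)$ and $\tau_*=\log(2L)$. Define $h_j=2^j\e^p$ and
\[
\tau_0=0,\qquad\tau_{j+1}=\tau_j+\tau_*+c_0^{-p}h_j^{1-p}.
\]
Then, for each $j\geq0$, we have $F(e^\tau)\ge c_0h_j$ whenever $\tau_j+\tau_*\le\tau<\log T_\e$.
\end{lem}

\begin{proof}
The function $G(\tau)=\e^p+\int_0^\tau F(e^s)^p\,ds$ is nondecreasing. Since $\gamma(p,D)=0$, inequality (\ref{frame1}) reads
\[
F(e^\tau)\ge c_0G(\tau-\tau_*),\qquad\tau_*\le\tau<\log T_\e.
\]
It is thus enough to show that $G(\tau_j)\ge h_j$ as long as $\tau_j<\log T_\e$. This holds for $j=0$. If it holds for $j$ and $\tau_{j+1}<\log T_\e$, then $F(e^s)\ge c_0h_j$ on $[\tau_j+\tau_*,\tau_{j+1}]$. Consequently,
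\[
G(\tau_{j+1})\ge h_j+(c_0h_j)^pc_0^{-p}h_j^{1-p}=h_{j+1}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
If $p<p_0(D)$, then $\gamma(p,D)>0$. By (\ref{frame1}) and (\ref{Fupper}),
\[
c_0\e^p\le C_1T^{-\gamma(p,D)/(2(p-1))}\qquad\hbox{for }2L\le T<T_\e/2.
\]
Hence $T_\e\le\max\{4L,\,C\e^{-2p(p-1)/\gamma(p,D)}\}$.

Now let $p=p_0(D)$, so that $F\le C_1$ on $[1,T_\e/2)$. Let $j\geq0$ be the least integer with $c_0h_j>C_1$. By Lemma~\ref{iter}, the number $e^{\tau_j+\tau_*}$ cannot be smaller than $T_\e/2$. Therefore
\[
\log\frac{T_\e}2\le(j+1)\tau_*+c_0^{-p}\e^{-p(p-1)}\sum_{i=0}^\infty2^{-i(p-1)}<\infty.
\]
For $\e\le1$ we have $j+1\le C(1+\log(1/\e))\le C\e^{-p(p-1)}$, and (\ref{life}) follows.
\end{proof}

\section{Solutions without support condition}

In this section $\G$ is non-abelian, so $N\ge3$ and $Q\ge4$.

\begin{proof}[Proof of Theorem \ref{thm2} (i)]
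The condition $p<Q/(Q-2)$ is equivalent to $\beta<1$, and it implies $p<2$. By the third identity in (\ref{alg}), the condition $p<p_0(D)$ is equivalent to $\beta<m-1/p$. Also $m\ge1>1/p$. So we can choose $\vartheta$ with
\[
\beta_+:=\max\{\beta,0\}<\vartheta<\min\{1,m-1/p\}.
\]
For large $T$, put $k=T/\log T$ and
\[
\psi^T(t,x)=\psi_k(t/T,\delta_{1/T}x),
\]
where $\psi_k$ is given by Lemma~\ref{compact}. Then $\psi^T_t(0,\cdot)=0$ and $0\le\psi^T\le C$, and $\psi^T\to2$ pointwise as $T\to\infty$.

Lemma~\ref{upper} shows that the $L^p$ norm of $u$ over $[0,2T]\times B_{3T}$ is at most $CT^{\beta_+/p}$. We insert $\psi^T$ into (\ref{weak}) and use Lemma~\ref{compact} (ii). Young's inequality for the term with $E_k$ and H\"older's inequality for the term with $I_k$ give
\[
\frac12\iint|u|^p\psi^T\,dxdt+\int u_1\psi^T(0,x)\,dx\le CT^\beta k^{-1}+CT^{\beta_+/p+\beta/p'}k^{-\vartheta}.
\]
The right side is at most $CT^{\beta_+}k^{-\vartheta}$, which tends to $0$. By Fatou's lemma and dominated convergence,
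\[
\iint|u|^p\,dxdt+2\int u_1\,dx\le0.
\]
Hence $u=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm2}]
Let $p>Q/(Q-2)$, that is, $2<2p'<Q$. We start from the usual potential theoretic supersolution of the stationary problem. By Folland \cite{Fo}, see also \cite[Chapter 5]{BLU}, $-\LL$ has a fundamental solution $\Gamma$ with $0<\Gamma\le Cd^{2-Q}$. Choose a smooth function $f$ comparable to $(1+d)^{-2p'}$, and set
\[
v(x)=\int\Gamma(y^{-1}x)f(y)\,dy.
\]
Put $r=1+d(x)$ and split the integral into three parts. Where $d(y^{-1}x)\le r/2$, we have $f(y)\le Cr^{-2p'}$. On the rest of $B_{2r}$, we have $\Gamma(y^{-1}x)\le Cr^{2-Q}$. Outside $B_{2r}$, we have $\Gamma(y^{-1}x)\le Cd(y)^{2-Q}$. Each part contributes at most $Cr^{2-2p'}$.

Thus $v$ is finite and positive, $-\LL v=f$, and $v$ is smooth by hypoellipticity. Since $(2p'-2)p=2p'$, we also have $v^p\le Cf$. Take $0\le g\in C_0^\infty(\R\times\G)$ with $g(0,\cdot)\not\equiv0$, and let
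\[
u(t,x)=\kappa v(x)+\kappa^2tg(t,x),\qquad t\geq0.
\]
For small $\kappa>0$,
\[
\Box u\ge\tfrac12\kappa f\ge C\kappa^pf\ge u^p,
\]
and $u_t(0,\cdot)=\kappa^2g(0,\cdot)$. This proves (ii).

Finally, at $p=Q/(Q-2)$ we have $\beta=1$ and
\[
m-\frac1p-\beta=\frac{N-5}{2}+\frac2Q.
\]
This is positive for $N\ge5$. By (\ref{alg}), $Q/(Q-2)<p_0(D)$ in that case.
\end{proof}

At $p=(Q+1)/(Q-1)$ we have $\beta=0<\min\{1,m-1/p\}$. Hence the ranges in both theorems are strictly larger than (\ref{kato}) on every non-abelian Carnot group.

\end{document}
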